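\documentclass[12pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb, amsmath, amsthm, mathtools, bm, enumerate}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Claim}[Theorem]{Claim}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\benroman}{\begin{enumerate}[\normalfont (i)]}
\newcommand{\eroman}{\end{enumerate}}
\let\leq=\leqslant
\let\geq=\geqslant
\newcommand{\up}{{\uparrow}}
\newcommand{\su}{{\Uparrow}}
\newcommand{\A}{\boldsymbol{A}}
\newcommand{\F}{\boldsymbol{F}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\PV}{\mathsf{P}}
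\newcommand{\KP}{\mathsf{KP}}
\newcommand{\ML}{\mathsf{ML}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\Un}{\mathsf{U}}
\newcommand{\Thu}{\mathsf{Th}_\forall}
\newcommand{\Thq}{\mathsf{Th}_{\mathrm{q}}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\arr}{\rightsquigarrow}
\newcommand{\link}{\mathsf{link}}
\newcommand{\cell}{\mathsf{cell}}
\newcommand{\blank}{\mathsf{blank}}

\begin{document}

\title[Intermediate logics with undecidable admissibility]{On decidable intermediate logics with an undecidable admissibility problem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The admissible rules of the Kreisel--Putnam logic are shown to form a $\Pi^0_1$-complete set, although the logic itself is decidable. In particular, the universal theory of its free algebra is undecidable and has no recursive axiomatization. The same is proved for a finitely axiomatizable and locally finite variety of Heyting algebras of depth three, which is the least possible depth. As a consequence, no algorithm recognizes the finite algebras that embed into the free algebra of this variety.
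\end{abstract}

\maketitle

\section{Introduction}

A variety and its free algebra of countably infinite rank (its \emph{free algebra}, for short) satisfy the same equations, but the free algebra usually satisfies more universal sentences. The universal sentences true in it are called \emph{admissible} (see, e.g., \cite{CM15}). The name comes from logic. When a variety of Heyting algebras corresponds to an intermediate logic, its admissible quasiequations are the inference rules under which the set of theorems of the logic is closed \cite{Ryb97}.

If admissibility is decidable, then so is the equational theory, and it is natural to ask when the converse holds. For groups, the decidability of admissibility is a theorem of Makanin \cite{Mak84}. For intuitionistic logic, the question was posed by Friedman \cite{Fri75} and answered positively by Rybakov \cite{Ryb84a} (see also \cite{Ghi99,Iem01,Jer07}). Positive answers are known for many other intermediate and transitive modal logics \cite{Ryb97}, for various logics of finite depth \cite{Ryb84b,Jer20}, and for finitely generated varieties (see, e.g., \cite{MR13}). On the negative side, Chagrov \cite{Cha92} constructed a decidable modal logic whose admissible rules are undecidable. The same behavior was found in the modal logic $\mathsf{K}$ with the universal modality \cite{WZ08} and, very recently, in $\mathsf{K}$ itself \cite{Paw26b}. The last two results rest on the undecidability of unifiability, which in intermediate logics is just classical satisfiability. To the best of our knowledge, it has remained unknown whether admissibility can be undecidable in a decidable intermediate logic.

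A second question arises from the work of Carai and Moraschini \cite{CM24}. They observed that, in a finitely axiomatizable and locally finite variety of finite type, the universal theory of the free algebra is decidable provided that it is recursively axiomatizable \cite[Thm.~2.7]{CM24}. They then verified this proviso for pseudocomplemented distributive lattices, by describing the finite subalgebras of the free algebra in terms of posets with a \emph{free skeleton}. This leaves open whether the proviso can ever fail.

In this paper, we settle both questions. We show that the admissible rules form a $\Pi^0_1$-complete set, and so have no recursively enumerable basis, in each of the following cases:
\benroman
\item the \emph{Kreisel--Putnam logic} \cite{KP57}, which extends intuitionistic logic by the axiom
\[
(\lnot p \to (q \lor r)) \to ((\lnot p \to q) \lor (\lnot p \to r))
\]
and has been known to be decidable since 1970 \cite{Gab70} (Theorem \ref{Thm : KP});
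\item the logic of an explicit variety $\W$ of Heyting algebras of depth three, which is finitely axiomatizable and locally finite (Theorem \ref{Thm : W}).
\eroman
The first result shows that undecidability occurs in one of the standard intermediate logics. The second shows that it occurs even when all the finitely generated free algebras are finite and can be computed. It also implies that the finite subalgebras of the free algebra of $\W$ admit no effective description (Corollary \ref{Cor : exact}). Depth three cannot be lowered to two (Proposition \ref{Prop : depth two}).

Both proofs use the duality between finite Heyting algebras and finite posets. The first starts from the fact that a finite poset validates the Kreisel--Putnam axiom exactly when each of its principal upsets has a free skeleton. Every such skeleton contains a frame for Medvedev's logic of finite problems \cite{Med62}. We exhibit a premise which forces a given formula to be evaluated inside this frame, and so obtain a reduction of Medvedev's logic to admissibility in the Kreisel--Putnam logic (Theorem \ref{Thm : reduction KP}). The conclusion then follows from the undecidability of Medvedev's logic, recently proved by Almeida and Knudstorp \cite{AK26} and by Pawlowski \cite{Paw26a}.

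The second proof does not depend on these preprints. The variety $\W$ is obtained by adding a single finite algebra to the variety of the logic of convex polygons \cite{ABGM23}. Under duality, a homomorphism from a finite algebra into a free algebra of $\W$ induces a coloring of the vertices and edges of a complete graph. The polygonal part of $\W$ lets us demand that the graph contain a path with prescribed colors, without bounding its length, and the additional algebra lets us forbid colored triangles. These two kinds of constraints suffice to encode a tiling problem (Proposition \ref{Prop : main}).

\section{Free algebras, admissibility, and decidability}

We refer to \cite{BS12} for universal algebra. All varieties are assumed to be of finite type. The free algebra of a variety $\V$ on $\kappa$ generators is denoted by $\F_\V(\kappa)$, and we regard $\F_\V(\aleph_0)$ as the union of the chain of its subalgebras $\F_\V(n)$ with $n \in \mathbb{Z}^+$. A \emph{quasiequation} is the universal closure of an implication from a finite conjunction of equations to an equation. We write $\Thu(\A)$ and $\Thq(\A)$ for the sets of universal sentences and of quasiequations valid in an algebra $\A$.

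A set is $\Pi^0_1$ when its complement is recursively enumerable. Hardness and completeness refer to many-one reductions. In particular, a $\Pi_1^0$-hard set is not recursively enumerable.

\begin{Proposition}\label{Prop : upper bound}
Let $\V$ be a variety with a decidable equational theory such that $\Thq(\F_\V(\aleph_0))$ is $\Pi^0_1$-hard. Then
\benroman
\item $\Thq(\F_\V(\aleph_0))$ and $\Thu(\F_\V(\aleph_0))$ are $\Pi^0_1$-complete;
\item neither of them has a recursively enumerable axiomatization.
\eroman
\end{Proposition}

\begin{proof}
A universal sentence fails in $\F_\V(\aleph_0)$ if and only if some tuple of terms falsifies its quantifier-free part. For a given tuple, this can be checked using the equational theory of $\V$. Hence both sets are $\Pi^0_1$, and (i) follows because quasiequations are universal sentences. A recursively enumerable axiomatization of either set would make that set recursively enumerable, contradicting (i).
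\end{proof}

When $\V$ is finitely axiomatizable and locally finite, the finite algebra $\F_\V(n)$ can be computed from $n$ (see, e.g., \cite[Proof of Thm.~2.7]{CM24}). Consequently, the equational theory of $\V$ is decidable and the following holds.

\begin{Proposition}\label{Prop : exact}
Let $\V$ be a finitely axiomatizable and locally finite variety. Then $\Thu(\F_\V(\aleph_0))$ is decidable if and only if it is decidable whether a finite algebra embeds into $\F_\V(\aleph_0)$.
\end{Proposition}

\begin{proof}
A finite algebra fails to embed into $\F_\V(\aleph_0)$ exactly when the universal closure of the negation of its atomic diagram holds in $\F_\V(\aleph_0)$. This gives one implication. For the other, a universal sentence in $n$ variables fails in $\F_\V(\aleph_0)$ if and only if it fails in some quotient of $\F_\V(n)$ that embeds into $\F_\V(\aleph_0)$, and the finitely many quotients of $\F_\V(n)$ can be computed.
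\end{proof}

\section{Heyting algebras}

By a \emph{formula} we mean a term in the language $\land, \lor, \to, 0, 1$ of Heyting algebras, and $\lnot \varphi$ abbreviates $\varphi \to 0$. Given a variety $\V$ of Heyting algebras, we write $\V \vDash \varphi$ for $\V \vDash \varphi \approx 1$. The formulas with this property form the \emph{logic} of $\V$. A rule $\varphi / \psi$ is \emph{admissible} in $\V$, or in its logic, when for every substitution $\sigma$,
\[
\V \vDash \sigma(\varphi) \text{ implies } \V \vDash \sigma(\psi).
\]
This means that the quasiequation $\varphi \approx 1 \Rightarrow \psi \approx 1$ holds in $\F_\V(\aleph_0)$. Over Heyting algebras every quasiequation can be effectively put in this form, so we identify $\Thq(\F_\V(\aleph_0))$ with the set of admissible rules of $\V$.

From now on, \emph{all posets are finite}. For a point $x$ of a poset $X$, let
\[
\up x \coloneqq \{ y \in X : x \leq y \}, \qquad \su x \coloneqq \up x - \{ x \}, \qquad \mu(x) \coloneqq \max \up x,
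\]
where $\max Y$ is the set of maximal elements of $Y$. We write $\up Y$ for the upset generated by $Y \subseteq X$. The \emph{depth} of $x$ is the largest size of a chain in $\up x$. A poset is \emph{rooted} when it has a least element, called its \emph{root}. Its \emph{components} are those of its comparability graph, and it is \emph{connected} when it has exactly one component.

A map $f \colon X \to X'$ is a \emph{p-morphism} when $f[\up x] = \up f(x)$ for every $x \in X$. Such a map preserves the order, sends upsets to upsets and connected sets to connected sets, does not increase depth, and satisfies $f[\mu(x)] = \mu(f(x))$. These facts will be used freely.

The upsets of a poset $X$ form a Heyting algebra $X^*$. The assignments $X \mapsto X^*$ and $f \mapsto f^{-1}[-]$ give a dual equivalence between posets with p-morphisms and finite Heyting algebras with homomorphisms. Under it, subalgebras correspond to p-morphic images, homomorphic images to upsets, and subdirectly irreducible algebras to rooted posets (see, e.g., \cite{CZ97}). We call $X$ a \emph{$\V$-poset} when $X^* \in \V$. Upsets and p-morphic images of $\V$-posets are $\V$-posets.

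A \emph{valuation} on $X$ is a homomorphism $v$ from the algebra of formulas to $X^*$. We say that $x$ \emph{forces} $\varphi$, and write $x \Vdash \varphi$, when $x \in v(\varphi)$. Thus, $x \Vdash \varphi \to \psi$ when every $y \geq x$ forcing $\varphi$ forces $\psi$, and $x \Vdash \lnot \varphi$ when no point of $\mu(x)$ forces $\varphi$. The formulas forced by $x$ depend only on the poset $\up x$ and on the variables forced by its points. A formula is \emph{valid} in $X$ when it is forced everywhere under every valuation.

We collect the classical results on varieties of Heyting algebras that will be needed (see, e.g., \cite{CZ97,BS12}). Condition (\ref{cl : Jankov}) is Jankov's Lemma \cite{Jan63}, and (\ref{cl : Jonsson}) follows from J\'onsson's Lemma.

\begin{Theorem}\label{Thm : classical}
\
\benroman
\item\label{cl : depth} For each $n \in \mathbb{Z}^+$ there is a formula $\mathsf{bd}_n$ which is valid in a poset if and only if all its points have depth $\leq n$, and which axiomatizes a locally finite variety.
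\item\label{cl : Jankov} For each rooted poset $K$ there is a formula $\mathsf{J}(K)$ which is valid in a poset $X$ if and only if $K$ is not a p-morphic image of an upset of $X$.
\item\label{cl : Jonsson} Every rooted $(\V_1 \lor \V_2)$-poset is a $\V_1$-poset or a $\V_2$-poset. If $\V$ is generated by $X^*$, then every rooted $\V$-poset is a p-morphic image of an upset of $X$.
\item\label{cl : basis} The variety generated by a finite Heyting algebra is finitely axiomatizable, and so is the join of two finitely axiomatizable varieties of Heyting algebras.
\eroman
\end{Theorem}

A variety is said to have \emph{depth at most $n$} when it validates $\mathsf{bd}_n$. For a locally finite variety $\V$ of Heyting algebras, we denote the poset dual to $\F_\V(n)$ by $\Un_\V(n)$.

\begin{Proposition}\label{Prop : Un}
Let $\V$ be a locally finite variety of Heyting algebras.
\benroman
\item\label{Un : 1} Every $\V$-poset is isomorphic to an upset of $\Un_\V(n)$ for some $n \in \mathbb{Z}^+$.
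\item\label{Un : 2} If $E$ is an upset of a $\V$-poset $X$, then every p-morphism $E \to \Un_\V(n)$ extends to a p-morphism $X \to \Un_\V(n)$.
\item\label{Un : 3} From a poset $X$ and a set $B$ of minimal points of $X$ one can compute a quasiequation which fails in $\F_\V(\aleph_0)$ if and only if, for some $n \in \mathbb{Z}^+$, there is a p-morphism $\Un_\V(n) \to X$ whose image meets $B$.
\eroman
\end{Proposition}

\begin{proof}
(\ref{Un : 1}): Every finite member of $\V$ is a homomorphic image of some $\F_\V(n)$.

(\ref{Un : 2}): As $X^* \in \V$, every homomorphism $\F_\V(n) \to E^*$ lifts along the surjection $X^* \to E^*$: it suffices to lift the images of the free generators. The statement is the dual of this fact.

(\ref{Un : 3}): Take a variable $p_A$ for each $A \in X^*$. Consider the quasiequation whose premises are the equations describing the operation tables of $X^*$ and whose conclusion is $p_{X - B} \approx 1$. It fails in $\F_\V(\aleph_0)$ if and only if there is a homomorphism $h \colon X^* \to \F_\V(\aleph_0)$ with $h(X - B) \ne 1$. Every homomorphism $X^* \to \F_\V(\aleph_0)$ takes its values in some $\F_\V(n)$. By duality, such an $h$ exists if and only if there are $n$ and a p-morphism $f \colon \Un_\V(n) \to X$ with $f^{-1}[X - B] \ne \Un_\V(n)$.
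\end{proof}

\section{The Kreisel--Putnam logic}

Let $\KP$ be the variety of Heyting algebras defined by the Kreisel--Putnam axiom.

\begin{Theorem}[\cite{Gab70}]\label{Thm : Gabbay}
We have $\KP \vDash \varphi$ if and only if $\varphi$ is valid in every (finite) $\KP$-poset. Consequently, the equational theory of $\KP$ is decidable.
\end{Theorem}

For a finite nonempty set $N$, let $\M(N)$ be the poset of nonempty subsets of $N$ ordered by reverse inclusion. \emph{Medvedev's logic} $\ML$ is the set of formulas valid in all the posets $\M(N)$.

\begin{Definition}
Let $\chi$ be a formula and $q$ a variable that does not occur in it. For all formulas $\varphi$ and $\psi$ put $\varphi^q \coloneqq \lnot q \to \varphi$ and
\[
\pi(\varphi, \psi) \coloneqq \big(\varphi^q \to (\lnot q \lor \psi^q)\big) \to \big(\lnot q \lor (\varphi \to \psi)^q\big).
\]
We let $\pi_\chi$ be the conjunction of the formulas $\pi(\varphi, \psi)$ such that $\varphi \to \psi$ is a subformula of $\chi$.
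\end{Definition}

This section is devoted to the following reduction.

\begin{Theorem}\label{Thm : reduction KP}
A formula $\chi$ belongs to $\ML$ if and only if the rule $\pi_\chi \,/\, \lnot q \lor \chi^q$ is admissible in $\KP$.
\end{Theorem}

We first recall the well-known description of $\KP$-posets, in the form in which we will use it.

\begin{Lemma}\label{Lem : KP posets}
A poset $X$ is a $\KP$-poset if and only if for all $x \in X$ and nonempty $Y \subseteq \mu(x)$ the set
\[
E(x, Y) \coloneqq \{ y \in \up x : \mu(y) \subseteq Y \}
\]
has a least element.
\end{Lemma}

\begin{proof}
Assume the condition and let $x \Vdash \lnot p \to (q \lor r)$ under some valuation. Let $Y$ be the set of points of $\mu(x)$ that do not force $p$. The points of $\up x$ forcing $\lnot p$ are those of $E(x, Y)$. This set is either empty or has a least element, which forces $q$ or $r$. In both cases, $x \Vdash (\lnot p \to q) \lor (\lnot p \to r)$.

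Conversely, suppose that $Y \ne \varnothing$ and that $E(x, Y)$ has no least element. Being a nonempty upset, it is then the union of two strictly smaller upsets $E_1$ and $E_2$. The axiom fails at $x$ when $v(p) = \mu(x) - Y$, $v(q) = E_1$, and $v(r) = E_2$.
\end{proof}

In a $\KP$-poset, we denote the least element of $E(x, Y)$ by $s_{x, Y}$. Since $Y \subseteq E(x, Y)$, we have $\mu(s_{x, Y}) = Y$. Moreover, for every $y \geq x$,
\begin{equation}\label{Eq : skeleton}
s_{x, Y} \leq y \iff \mu(y) \subseteq Y.
\end{equation}
Notice that each $\M(N)$ is a $\KP$-poset.

\begin{Remark}
In the terminology of \cite[Def.~5.1]{CM24}, Lemma \ref{Lem : KP posets} says that $X$ is a $\KP$-poset if and only if each $\up x$ has a free skeleton. By (\ref{Eq : skeleton}), the points $s_{x, Y}$ with $x$ fixed form a copy of $\M(\mu(x))$. This copy need not be an upset, so an implication may fail at one of its points only because of a witness outside it. The role of $\pi_\chi$ is to exclude this possibility.
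\qed
\end{Remark}

The next lemma uses a substitution that goes back to Levin \cite{Lev69} and Prucnal \cite{Pru76}.

\begin{Lemma}\label{Lem : Levin}
For every valuation $v$ on $\M(N)$ there is a substitution $\sigma$ such that for every formula $\theta$,
\[
\KP \vDash \sigma(\theta) \iff v(\theta) = \M(N).
\]
\end{Lemma}

\begin{proof}
We may assume that $N = \{ 1, \dots, k \}$. Let $\alpha_i \coloneqq p_i \land \bigwedge_{j < i} \lnot p_j$ for $i < k$ and $\alpha_k \coloneqq \bigwedge_{j < k} \lnot p_j$. For each variable $p$ put
\[
\sigma(p) \coloneqq \bigvee_{Y \in v(p)} \lnot \lnot \bigvee_{i \in Y} \alpha_i.
\]
Consider a $\KP$-poset $X$ with a valuation $w$. Each $m \in \max X$ forces $\alpha_i$ for exactly one $i$, which we denote by $\iota(m)$. The map $h \colon X \to \M(N)$ given by $h(x) \coloneqq \iota[\mu(x)]$ is order preserving. It is a p-morphism because, if $\varnothing \ne Z \subseteq h(x)$, then $h(s_{x, Y}) = Z$ for $Y = \mu(x) \cap \iota^{-1}[Z]$.

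Now, $x$ forces $\lnot\lnot \bigvee_{i \in Y} \alpha_i$ if and only if $h(x) \subseteq Y$. As $v(p)$ is an upset, this yields $w(\sigma(p)) = h^{-1}[v(p)]$. Since $h^{-1}[-]$ is a homomorphism, we obtain $w(\sigma(\theta)) = h^{-1}[v(\theta)]$ for every $\theta$. The implication from right to left now follows from Theorem \ref{Thm : Gabbay}. For the other, take $X = \M(N)$ and $w(p_i) = \{ \{ i \} \}$ for $i < k$, in which case $h$ is the identity.
\end{proof}

\begin{Lemma}\label{Lem : pi valid}
Every formula $\pi(\varphi, \psi)$ belongs to $\ML$.
\end{Lemma}

\begin{proof}
Fix a valuation on $\M(N)$ and let $N_0 \coloneqq \{ i \in N : \{ i \} \nVdash q \}$. A point $Y$ forces $\lnot q$ if and only if $Y \subseteq N_0$. Therefore, when $Y \cap N_0 \ne \varnothing$, we have $Y \Vdash \theta^q$ if and only if $Y \cap N_0 \Vdash \theta$. Suppose that $Y \nVdash \lnot q \lor (\varphi \to \psi)^q$. Then there are $o \in Y - N_0$ and a nonempty $Z \subseteq Y \cap N_0$ with $Z \Vdash \varphi$ and $Z \nVdash \psi$. The point $Z \cup \{ o \}$ lies above $Y$ and forces $\varphi^q$, but neither $\lnot q$ nor $\psi^q$. Hence, $Y \nVdash \varphi^q \to (\lnot q \lor \psi^q)$.
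\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm : reduction KP}]
Suppose first that $\chi \notin \ML$. Then $\chi$ fails at the root of some $\M(N)$ under some valuation. Let $N' \coloneqq N \cup \{ o \}$ with $o \notin N$, so that $\M(N)$ is an upset of $\M(N')$. Define a valuation $v$ on $\M(N')$ by letting $v(q) \coloneqq \{ \{ o \} \}$ and keeping the values of the other variables. The point $N$ forces $\lnot q$ but not $\chi$, and $\{ o \}$ forces $q$. So, $N' \nVdash \lnot q \lor \chi^q$, while $v(\pi_\chi) = \M(N')$ by Lemma \ref{Lem : pi valid}. The substitution given by Lemma \ref{Lem : Levin} shows that the rule is not admissible.

Conversely, suppose that there is a substitution $\sigma$ such that
\[
\KP \vDash \sigma(\pi_\chi) \qquad \text{and} \qquad \KP \nvDash \sigma(\lnot q \lor \chi^q).
\]
By Theorem \ref{Thm : Gabbay} there are a $\KP$-poset $X$, a valuation $w$ on it, and a point $x$ which forces neither $\lnot \sigma(q)$ nor $\lnot \sigma(q) \to \sigma(\chi)$. Choose $o \in \mu(x) \cap w(\sigma(q))$ and let $N \coloneqq \mu(x) - w(\sigma(q))$. Some point above $x$ forces $\lnot \sigma(q)$ but not $\sigma(\chi)$. Hence $N \ne \varnothing$ and, by (\ref{Eq : skeleton}), $s_{x, N} \notin w(\sigma(\chi))$. For each $Y \in \M(N)$ put
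\[
s_Y \coloneqq s_{x, Y} \qquad \text{and} \qquad t_Y \coloneqq s_{x, Y \cup \{ o \}},
\]
and consider the subposet of $X$ with universe
\[
X' \coloneqq \up s_N \cup \{ o \} \cup \{ t_Y : Y \in \M(N) \}.
\]

\begin{Claim}\label{Claim : subposet}
$X'$ is a $\KP$-poset.
\end{Claim}

\begin{proof}[Proof of the Claim]
We verify the condition of Lemma \ref{Lem : KP posets}. It holds at the points of $\up s_N \cup \{ o \}$, because this set is an upset of $X$. By (\ref{Eq : skeleton}), the points of $X'$ above $t_Y$ are those of
\begin{equation}\label{Eq : above t}
\up s_Y \cup \{ o \} \cup \{ t_Z : \varnothing \ne Z \subseteq Y \},
\end{equation}
and the maximal ones are those of $Y \cup \{ o \}$. Let $Z$ be a nonempty subset of $Y \cup \{ o \}$. Computed in $X'$, the set $E(t_Y, Z)$ has least element $s_Z$ if $o \notin Z$, least element $o$ if $Z = \{ o \}$, and least element $t_{Z - \{ o \}}$ otherwise.
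\end{proof}

Let $w'$ be the valuation on $X'$ with $w'(p) \coloneqq w(p) \cap X'$ for every variable $p$. In the rest of the proof, $\Vdash$ refers to the valuation $\theta \mapsto w'(\sigma(\theta))$ on $X'$. By Claim \ref{Claim : subposet} and the choice of $\sigma$, every point of $X'$ forces $\pi_\chi$. As $\up s_N \cup \{ o \}$ is an upset of both $X$ and $X'$, a point of this set forces $\theta$ if and only if it belongs to $w(\sigma(\theta))$. Therefore, $s_N \nVdash \chi$, and $o$ is the only maximal point of $X'$ that forces $q$. It follows that the points forcing $\lnot q$ are exactly those of $\up s_N$. In view of (\ref{Eq : above t}), for every formula $\theta$ and $Y \in \M(N)$ we obtain
\begin{equation}\label{Eq : relativization}
o \Vdash \theta^q \qquad \text{and} \qquad (t_Y \Vdash \theta^q \iff s_Y \Vdash \theta).
\end{equation}

Since $Y \mapsto s_Y$ is order preserving, there is a valuation $v$ on $\M(N)$ with $v(p) = \{ Y : s_Y \Vdash p \}$ for every variable $p$.

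\begin{Claim}\label{Claim : truth}
For every subformula $\theta$ of $\chi$ and $Y \in \M(N)$ we have $Y \in v(\theta)$ if and only if $s_Y \Vdash \theta$.
\end{Claim}

\begin{proof}[Proof of the Claim]
We argue by induction on $\theta$. Only the case $\theta = \varphi \to \psi$ needs attention. If $s_Y \Vdash \varphi \to \psi$, then $s_Z \Vdash \varphi$ implies $s_Z \Vdash \psi$ for all nonempty $Z \subseteq Y$. By the inductive hypothesis, $Y \in v(\varphi \to \psi)$.

Suppose that $s_Y \nVdash \varphi \to \psi$. By (\ref{Eq : relativization}) and $t_Y \leq o$, we have $t_Y \nVdash \lnot q \lor (\varphi \to \psi)^q$. As $t_Y \Vdash \pi(\varphi, \psi)$, some $y \in X'$ above $t_Y$ forces $\varphi^q$, but neither $\lnot q$ nor $\psi^q$. From $y \nVdash \lnot q$ we get $y \notin \up s_N$, and from $y \nVdash \psi^q$ we get $y \ne o$. So, $y = t_Z$ for some nonempty $Z \subseteq Y$. By (\ref{Eq : relativization}), $s_Z \Vdash \varphi$ and $s_Z \nVdash \psi$. The inductive hypothesis gives $Z \in v(\varphi) - v(\psi)$, whence $Y \notin v(\varphi \to \psi)$.
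\end{proof}

As $s_N \nVdash \chi$, Claim \ref{Claim : truth} yields $N \notin v(\chi)$. Thus, $\chi \notin \ML$.
\end{proof}

\section{A variety of depth three}

We now turn to the locally finite example. Its definition involves the following rooted posets:
\benroman
\item for $j \geq 1$, the \emph{fork} $K_j$, which consists of a root below $j$ maximal points;
\item the poset $S$, which consists of a root below the disjoint union of a two-element chain and a point;
\item for $m \geq 2$, the subposet $L_m$ of $\M(\{ 0, \dots, m \})$ consisting of the root, the singletons, and the pairs $\{ i, i+1 \}$;
\item the eight-element poset $T$, obtained from $\M(\{ 1, 2, 3 \})$ by adding a maximal point $\infty$ whose only strict predecessor is the root.
\eroman
We write $T^\circ$ for $T$ without its root. If maximal points are read as vertices and points of depth two as edges, then $L_m$ is a root below a path, and $T^\circ$ is a triangle together with an isolated vertex.

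\begin{Definition}
Let $\PV$ be the variety of Heyting algebras axiomatized by $\mathsf{bd}_3$, $\mathsf{J}(K_3)$, and $\mathsf{J}(S)$. We let $\W$ be the variety generated by $\PV \cup \{ T^* \}$.
\end{Definition}

The logic of $\PV$ is the logic of convex polygons \cite{ABGM23}, but we will only need the following properties.

\begin{Proposition}\label{Prop : W}
The variety $\W$ is finitely axiomatizable, locally finite, and of depth three. The posets $T$, $K_2$, and $L_m$ are $\W$-posets. Moreover, for every point $x$ of a $\W$-poset $X$,
\benroman
\item\label{W : 1} if $x$ has depth $\leq 2$, then $\lvert \mu(x) \rvert \leq 2$;
\item\label{W : 2} if $x$ has depth $3$, then either $\su x$ is connected or $\su x = g[T^\circ]$ for some p-morphism $g \colon T \to X$.
\eroman
\end{Proposition}

\begin{proof}
The first sentence follows from conditions (\ref{cl : depth}) and (\ref{cl : basis}) of Theorem \ref{Thm : classical}, since the root of $T$ has depth three.

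Suppose that $g$ is a p-morphism from an upset of some poset onto $K_3$ or $S$, and let $y$ be maximal among the points sent to the root. Then $g$ maps $\su y$ onto the complement of the root. Hence $\su y$ has at least three points. Furthermore, it has at least three components in the case of $K_3$, and at least two in the case of $S$. By Theorem \ref{Thm : classical}(\ref{cl : Jankov}) it follows that $L_m$ validates $\mathsf{J}(K_3)$ and $\mathsf{J}(S)$, and that $T$ validates $\mathsf{J}(K_3)$. Thus, $L_m$ is a $\W$-poset and $\W \vDash \mathsf{J}(K_3)$. The poset $T$ is a $\W$-poset by definition, and $K_2$ is isomorphic to an upset of it.

(\ref{W : 1}): Otherwise $K_3$ would be a p-morphic image of $\up x$, contradicting $\W \vDash \mathsf{J}(K_3)$.

(\ref{W : 2}): Suppose that $\su x$ is not connected and let $C$ be a component of it containing a point of depth two. Send $x$ to the root of $S$, the points of $C$ to the points of the same depth in the two-element chain, and the rest of $\su x$ to the remaining point of $S$. This is a p-morphism from $\up x$ onto $S$, so $\up x$ is not a $\PV$-poset. By Theorem \ref{Thm : classical}(\ref{cl : Jonsson}) there is a p-morphism $g$ from an upset of $T$ onto $\up x$. Since $x$ has depth three, its only preimage is the root of $T$. Therefore, the domain of $g$ is $T$ and $g[T^\circ] = \su x$.
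\end{proof}

\section{Tilings and the duals of the free algebras}

In this section we prove the following.

\begin{Theorem}\label{Thm : W hard}
The set $\Thq(\F_\W(\aleph_0))$ is $\Pi^0_1$-hard.
\end{Theorem}

A \emph{tiling system} is a tuple $\D = \langle D, H_1, H_2, d_0, d_1 \rangle$, where $D$ is a finite set, $H_1, H_2 \subseteq D \times D$, and $d_0, d_1 \in D$. A \emph{tiling} for $\D$ is a map $\tau \colon \{ 0, \dots, k \} \times \{ 0, \dots, l \} \to D$, for some $k, l \geq 2$, such that $\tau(0,0) = d_0$, $\tau(k, l) = d_1$, and
\[
\langle \tau(i, j), \tau(i+1, j) \rangle \in H_1 \qquad \text{and} \qquad \langle \tau(i, j), \tau(i, j+1) \rangle \in H_2
\]
whenever these values are defined. The next fact is standard (see, e.g., \cite{vEB97}). A proof for this precise formulation is given in the Appendix.

\begin{Proposition}\label{Prop : tiling}
The set of tiling systems that have no tiling is $\Pi^0_1$-hard.
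\end{Proposition}

Fix a tiling system $\D$. We construct a poset $X_\D$ of depth three, one level at a time. Its maximal points will be the eleven \emph{colors} in
\[
Q \coloneqq Q_1 \cup \{ \ast \} \cup Q_2, \quad \text{where} \quad Q_\nu \coloneqq \{ \mathtt{s}_\nu, \mathtt{0}_\nu, \mathtt{1}_\nu, \mathtt{2}_\nu, \mathtt{e}_\nu \}.
\]
We turn $Q$ into a directed graph with the following arrows, for $\nu \in \{ 1, 2 \}$:
\[
\mathtt{s}_\nu \arr \mathtt{0}_\nu \arr \mathtt{1}_\nu \arr \mathtt{2}_\nu \arr \mathtt{0}_\nu, \qquad \mathtt{0}_\nu, \mathtt{1}_\nu, \mathtt{2}_\nu \arr \mathtt{e}_\nu, \qquad \mathtt{e}_1 \arr \ast \arr \mathtt{s}_2.
\]
This graph has no loops and no directed cycles of length two. A \emph{track} is a sequence $c_0 \arr c_1 \arr \cdots \arr c_m$ with $c_0 = \mathtt{s}_1$ and $c_m = \mathtt{e}_2$. For every track there are $k, l \geq 2$ such that $m = k + l + 2$,
\[
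c_0, \dots, c_k \in Q_1, \qquad c_{k+1} = \ast, \qquad c_{k+2}, \dots, c_m \in Q_2,
\]
and the colors $\mathtt{s}_1, \mathtt{e}_1, \mathtt{s}_2, \mathtt{e}_2$ occur exactly at the positions $0, k, k+2, m$, respectively. We call $\langle k, l \rangle$ the \emph{shape} of the track. Every pair of integers $k, l \geq 2$ is the shape of a track. The positions colored in $Q_1$ will index the columns of a tiling, and those colored in $Q_2$ its rows.

Let $G$ be the poset whose maximal points are the colors and whose remaining points, called \emph{edges}, are the following pairwise incomparable elements:
\benroman
\item $\link(a, b)$, whenever $a \arr b$;
\item $\cell(a, b, d)$, for all $a \in Q_1$, $b \in Q_2$, and $d \in D$, with the restriction that $d = d_0$ if $\langle a, b \rangle = \langle \mathtt{s}_1, \mathtt{s}_2 \rangle$ and $d = d_1$ if $\langle a, b \rangle = \langle \mathtt{e}_1, \mathtt{e}_2 \rangle$;
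\item $\blank(a, b) = \blank(b, a)$, whenever $\{ a, b \}$ does not meet both $Q_1$ and $Q_2$ (here $a = b$ is allowed).
\eroman
In each case, the colors above the edge are $a$ and $b$. Every set of one or two colors has the form $\mu(e)$ for some edge $e$. We denote by $R$ the upset of $G$ consisting of the colors and the links. Inspection of the arrows shows that
\begin{equation}\label{Eq : blank}
\parbox{0.8\textwidth}{if $a \arr b$, or if $a \arr c$ and $b \arr c$ for some $c$, then $\blank(a, b)$ exists and is the only $e \in G - R$ with $\mu(e) = \{ a, b \}$.}
\end{equation}

\begin{Definition}
An upset of $G$ is \emph{forbidden} when it has one of the following forms:
\begin{enumerate}[\normalfont (F1)]
\item $\up \{ \link(a, b), \blank(a, b) \}$;
\item $\up \{ \link(a, c), \link(b, c), \blank(a, b) \}$, where $a = b$ is allowed;
\item $\up \{ \link(a, a'), \cell(a, b, d), \cell(a', b, d') \}$, where $\langle d, d' \rangle \notin H_1$;
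\item $\up \{ \link(b, b'), \cell(a, b, d), \cell(a, b', d') \}$, where $\langle d, d' \rangle \notin H_2$.
\end{enumerate}
An upset of $G$ is \emph{bad} when it has the form $\Delta \cup \{ c \}$ with $\Delta$ forbidden and $c \in Q - \Delta$.
\end{Definition}

Forbidden upsets are connected. Hence a bad upset has exactly two components, one of which is forbidden and the other a singleton.

\begin{Definition}
The poset $X_\D$ is obtained from $G$ by adding a new minimal point $r_A$ with $\su r_A = A$ for each upset $A$ of $G$ that contains an edge and is not bad. We call $r_A$ a \emph{goal} when $A$ is connected and $\{ \mathtt{s}_1, \mathtt{e}_2 \} \subseteq A \subseteq R$.
\end{Definition}

The points of $X_\D$ of depth three are precisely the points $r_A$. In the rest of this section we abbreviate $\Un_\W(n)$ to $\Un(n)$. The poset $X_\D$ and its goals can be computed from $\D$. Therefore, by Propositions \ref{Prop : Un}(\ref{Un : 3}) and \ref{Prop : tiling}, Theorem \ref{Thm : W hard} is a consequence of the next result.

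\begin{Proposition}\label{Prop : main}
The system $\D$ has a tiling if and only if, for some $n \in \mathbb{Z}^+$, there is a p-morphism $f \colon \Un(n) \to X_\D$ whose image contains a goal.
\end{Proposition}

\begin{proof}
We treat the two implications separately.

\subsection*{From tilings to p-morphisms}
Let $\tau \colon \{ 0, \dots, k \} \times \{ 0, \dots, l \} \to D$ be a tiling and $c_0, \dots, c_m$ a track of shape $\langle k, l \rangle$. To each $J \subseteq \{ 0, \dots, m \}$ of size one or two we assign a point $\lambda(J)$ of $G$. We let $\lambda(\{ i \}) \coloneqq c_i$ and, for $i < j$,
\[
\lambda(\{ i, j \}) \coloneqq \begin{cases}
\link(c_i, c_j) & \text{if } j = i + 1;\\
\cell(c_i, c_j, \tau(i, j - k - 2)) & \text{if } i \leq k \text{ and } j \geq k + 2;\\
\blank(c_i, c_j) & \text{otherwise}.
\end{cases}
\]
The cells used here exist because $\tau(0,0) = d_0$ and $\tau(k, l) = d_1$. For each nonempty $I \subseteq \{ 0, \dots, m \}$, the set
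\[
\Delta(I) \coloneqq \{ \lambda(J) : J \subseteq I \text{ and } 1 \leq \lvert J \rvert \leq 2 \}
\]
is a connected upset of $G$.

\begin{Claim}\label{Claim : sound}
If $\lvert I \rvert \leq 3$, then $\Delta(I)$ is not forbidden.
\end{Claim}

\begin{proof}[Proof of the Claim]
Suppose that it is. A forbidden upset has at least two edges, so $\lvert I \rvert = 3$. Since the graph $Q$ has no directed cycles of length two, for all distinct $i$ and $j$,
\begin{equation}\label{Eq : successor}
\lambda(\{ i, j \}) = \link(c_i, c_j) \text{ implies } j = i + 1.
\end{equation}

In case (F1) only two colors occur, so two members of $I$ have the same color $c$. Then $\blank(c, c) \in \Delta(I)$. But an upset of the form (F1) contains no such edge.

In case (F2) we can write $I = \{ i, i', j \}$ with $c_i = a$, $c_{i'} = b$, and $c_j = c$. This is clear when $a \ne b$, and follows from $\blank(a, a) \in \Delta(I)$ when $a = b$. The only edge of $\Delta(I)$ below both $a$ and $c$ is $\link(a, c)$, whence $\lambda(\{ i, j \}) = \link(a, c)$. Likewise, $\lambda(\{ i', j \}) = \link(b, c)$. By (\ref{Eq : successor}) we obtain $i = i'$, contradicting $\lvert I \rvert = 3$.

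In case (F3) we can write $I = \{ i, i', j \}$ with $c_i = a$, $c_{i'} = a'$, and $c_j = b$. By (\ref{Eq : successor}) we have $i' = i + 1$. Thus, $d = \tau(i, j - k - 2)$ and $d' = \tau(i + 1, j - k - 2)$, contradicting $\langle d, d' \rangle \notin H_1$. Case (F4) is the same, with the two coordinates exchanged.
\end{proof}

By Propositions \ref{Prop : W} and \ref{Prop : Un}(\ref{Un : 1}), we may assume that $L_m$ is an upset of some $\Un(n)$. Choose a map $\iota \colon \max \Un(n) \to \{ 0, \dots, m \}$ that sends each point $\{ i \}$ of $L_m$ to $i$. For $x \in \Un(n)$ of depth $\leq 2$, Proposition \ref{Prop : W}(\ref{W : 1}) allows us to define
\[
f(x) \coloneqq \lambda(\iota[\mu(x)]).
\]
Since $\up x = \{ x \} \cup \mu(x)$, we have $f[\up x] = \up f(x)$.

Now let $x$ have depth three and consider the upset $A_x \coloneqq f[\su x]$ of $G$. We show that $A_x$ has at most two components and is not bad. This is clear when $\su x$ is connected. Otherwise, Proposition \ref{Prop : W}(\ref{W : 2}) gives a p-morphism $g \colon T \to \Un(n)$ with $\su x = g[T^\circ]$. Put $i_h \coloneqq \iota(g(\{ h \}))$ for $h \in \{ 1, 2, 3 \}$. For each $J \subseteq \{ 1, 2, 3 \}$ of size one or two we have $\mu(g(J)) = \{ g(\{ h \}) : h \in J \}$, and so $f(g(J)) = \lambda(\{ i_h : h \in J \})$. Consequently,
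\[
A_x = \Delta(\{ i_1, i_2, i_3 \}) \cup \{ f(g(\infty)) \},
\]
where $f(g(\infty))$ is a color. This set has at most two components. If it were bad, its forbidden component would be $\Delta(\{ i_1, i_2, i_3 \})$, against Claim \ref{Claim : sound}.

If $A_x$ contains an edge, we can therefore put $f(x) \coloneqq r_{A_x}$. If not, $A_x$ consists of one or two colors, and we let $f(x)$ be any edge $e$ with $\mu(e) = A_x$. In both cases, $f[\up x] = \{ f(x) \} \cup A_x = \up f(x)$. As $\Un(n)$ has no points of larger depth, this defines a p-morphism $f \colon \Un(n) \to X_\D$. Finally, when $x$ is the root of $L_m$, the set $A_x$ consists of the colors $c_i$ and the edges $\link(c_i, c_{i+1})$. Hence, $f(x)$ is a goal.

\subsection*{From p-morphisms to tilings}
Let $f \colon \Un(n) \to X_\D$ be a p-morphism and $z$ a point such that $f(z) = r_A$ is a goal. Since $f$ does not increase depth, it sends the points of depth $\leq 2$ into $G$. Thus, $z$ has depth three and $f[\su z] = A$. Every path in $R$ from $\mathtt{s}_1$ to $\mathtt{e}_2$ passes through $\mathtt{e}_1$, $\ast$, and $\mathtt{s}_2$. Therefore,
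\begin{equation}\label{Eq : five}
f[\mu(z)] = A \cap Q \text{ has at least five elements.}
\end{equation}
As $T$ has only four maximal points, Proposition \ref{Prop : W}(\ref{W : 2}) implies that $\su z$ is connected.

Given distinct $u, u' \in \max \Un(n)$, we say that a point $x$ \emph{joins} $u$ and $u'$ when $\su x = \{ u, u' \}$. Such a point always exists. Indeed, the map that sends the two maximal points of $K_2$ to $u$ and $u'$ extends to a p-morphism $K_2 \to \Un(n)$ by Proposition \ref{Prop : Un}(\ref{Un : 2}), and the image of the root joins $u$ and $u'$.

\begin{Claim}\label{Claim : triangles}
Let $u_1, u_2, u_3$ be distinct maximal points of $\Un(n)$, and let $x_{ij}$ join $u_i$ and $u_j$ for $1 \leq i < j \leq 3$. Then $\Delta \coloneqq \up \{ f(x_{12}), f(x_{23}), f(x_{13}) \}$ is not forbidden.
\end{Claim}

\begin{proof}[Proof of the Claim]
The set $\Delta$ contains at most three colors. By (\ref{Eq : five}) there is a maximal point $u$ with $f(u) \notin \Delta$. The assignments $\{ i \} \mapsto u_i$, $\{ i, j \} \mapsto x_{ij}$, and $\infty \mapsto u$ define a p-morphism $T^\circ \to \Un(n)$. By Proposition \ref{Prop : Un}(\ref{Un : 2}) it extends to a p-morphism $g \colon T \to \Un(n)$. Let $y$ be the image of the root of $T$ under $f \circ g$. Then
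\[
\up y = \{ y \} \cup B, \quad \text{where} \quad B \coloneqq \Delta \cup \{ f(u) \}.
\]
Suppose that $\Delta$ is forbidden, so that $B$ is bad. Since $B$ is not connected, it differs from $\up y$, whence $\su y = B$. As $B$ contains an edge, $y$ has depth three. But $X_\D$ has no point $y$ of depth three such that $\su y$ is bad.
\end{proof}

For distinct maximal points $u$ and $u'$, write $u \sim u'$ when some point $x$ joining them satisfies $f(x) \in R$. The poset $\su z$ is connected and is mapped into $R$. Moreover, each of its points lies below at most two maximal points by Proposition \ref{Prop : W}(\ref{W : 1}). Hence any two members of $\mu(z)$ are related by the reflexive and transitive closure of $\sim$. In particular, there is a sequence of maximal points of $\Un(n)$
\[
u_0 \sim u_1 \sim \cdots \sim u_m \quad \text{with} \quad f(u_0) = \mathtt{s}_1 \text{ and } f(u_m) = \mathtt{e}_2.
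\]
Choose one with $m$ least. Then the points $u_i$ are distinct, and $u_i \not\sim u_j$ whenever $j \geq i + 2$. For all $i < j$ choose a point $x_{i,j}$ joining $u_i$ and $u_j$, in such a way that $f(x_{i, i+1}) \in R$. Put $c_i \coloneqq f(u_i)$ and $e_{i,j} \coloneqq f(x_{i,j})$. Then
\begin{equation}\label{Eq : shortest}
\mu(e_{i,j}) = \{ c_i, c_j \} \qquad \text{and} \qquad (e_{i,j} \in R \iff j = i + 1).
\end{equation}
By Claim \ref{Claim : triangles}, none of the sets $\Delta_{h, i, j} \coloneqq \up \{ e_{h,i}, e_{i,j}, e_{h,j} \}$ with $h < i < j$ is forbidden.

\begin{Claim}\label{Claim : track}
The sequence $c_0, \dots, c_m$ is a track, and $e_{i, i+1} = \link(c_i, c_{i+1})$ for each $i < m$.
\end{Claim}

\begin{proof}[Proof of the Claim]
By (\ref{Eq : shortest}), $e_{i, i+1}$ is a color if $c_i = c_{i+1}$, and a link otherwise. Since $c_0 \ne c_m$, at least one of these points is a link. If they are not all links, there is $i$ such that one of $e_{i, i+1}$ and $e_{i+1, i+2}$ is a color and the other is some $\link(a, b)$. Then $\{ c_i, c_{i+2} \} = \{ a, b \}$, and so $e_{i, i+2} = \blank(a, b)$ by (\ref{Eq : blank}) and (\ref{Eq : shortest}). Thus, $\Delta_{i, i+1, i+2}$ has the form (F1), which is impossible.

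Therefore, each $e_{i, i+1}$ is either $\link(c_i, c_{i+1})$ or $\link(c_{i+1}, c_i)$. The first alternative holds for $i = 0$, because no arrow ends in $\mathtt{s}_1$. Suppose that it holds for $i$ and fails for $i + 1$. Then $c_i \arr c_{i+1}$ and $c_{i+2} \arr c_{i+1}$. By (\ref{Eq : blank}) and (\ref{Eq : shortest}) we get $e_{i, i+2} = \blank(c_i, c_{i+2})$. Thus, $\Delta_{i, i+1, i+2}$ has the form (F2), which is again impossible.
\end{proof}

Let $\langle k, l \rangle$ be the shape of this track and write $\bar{\jmath} \coloneqq k + 2 + j$. For $0 \leq i \leq k$ and $0 \leq j \leq l$ we have $c_i \in Q_1$ and $c_{\bar{\jmath}} \in Q_2$. Hence there is a unique $\tau(i, j) \in D$ such that
\[
e_{i, \bar{\jmath}} = \cell(c_i, c_{\bar{\jmath}}, \tau(i, j)).
\]
The restriction in the definition of cells gives $\tau(0,0) = d_0$ and $\tau(k, l) = d_1$. When $i < k$, the set $\Delta_{i, i+1, \bar{\jmath}}$ is not of the form (F3), so $\langle \tau(i, j), \tau(i+1, j) \rangle \in H_1$ by Claim \ref{Claim : track}. When $j < l$, the set $\Delta_{i, \bar{\jmath}, \bar{\jmath} + 1}$ is not of the form (F4), so $\langle \tau(i, j), \tau(i, j+1) \rangle \in H_2$. We conclude that $\tau$ is a tiling.
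\end{proof}

\section{Undecidability and axiomatizability}

We can now derive the two main results. The first uses the following theorem, which is stated in this form in \cite{Paw26a}. The undecidability of $\ML$ was obtained independently in \cite{AK26}, also by a reduction from the periodic tiling problem.

\begin{Theorem}[\cite{AK26,Paw26a}]\label{Thm : ML}
Medvedev's logic is $\Pi^0_1$-complete.
\end{Theorem}

\begin{Theorem}\label{Thm : KP}
The set of admissible rules of the Kreisel--Putnam logic and the theory $\Thu(\F_\KP(\aleph_0))$ are $\Pi^0_1$-complete. Neither has a recursively enumerable axiomatization.
\end{Theorem}

\begin{proof}
The set $\Thq(\F_\KP(\aleph_0))$ is $\Pi^0_1$-hard by Theorems \ref{Thm : reduction KP} and \ref{Thm : ML}. In view of Theorem \ref{Thm : Gabbay}, Proposition \ref{Prop : upper bound} applies.
\end{proof}

\begin{Theorem}\label{Thm : W}
The variety $\W$ is finitely axiomatizable, locally finite, and of depth three, and its logic is decidable. However, its set of admissible rules and the theory $\Thu(\F_\W(\aleph_0))$ are $\Pi^0_1$-complete. Neither has a recursively enumerable axiomatization.
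\end{Theorem}

\begin{proof}
The first sentence follows from Proposition \ref{Prop : W} and the comment preceding Proposition \ref{Prop : exact}. The rest follows from Theorem \ref{Thm : W hard} and Proposition \ref{Prop : upper bound}.
\end{proof}

In particular, the assumption of recursive axiomatizability cannot be removed from \cite[Thm.~2.7]{CM24}. Moreover, the description of the finite subalgebras of the free algebra in \cite[Prop.~6.2]{CM24} has no effective counterpart for $\W$.

\begin{Corollary}\label{Cor : exact}
It is undecidable whether a finite Heyting algebra embeds into $\F_\W(\aleph_0)$. Furthermore, there is no computable function $\beta$ such that every finite subalgebra $\A$ of $\F_\W(\aleph_0)$ embeds into $\F_\W(\beta(\lvert A \rvert))$.
\end{Corollary}

\begin{proof}
The first statement follows from Theorem \ref{Thm : W} and Proposition \ref{Prop : exact}. It implies the second, because $\F_\W(n)$ is finite and computable from $n$.
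\end{proof}

The depth in Theorem \ref{Thm : W} is optimal. This is essentially known (cf.\ \cite{Ryb84b,Ryb97}), and the tools above give a short proof.

\begin{Proposition}\label{Prop : depth two}
If $\V$ is a variety of Heyting algebras of depth at most two, then $\Thu(\F_\V(\aleph_0))$ is decidable.
\end{Proposition}

\begin{proof}
We may assume that $\V$ is nontrivial. The rooted posets validating $\mathsf{bd}_2$ are the singleton and the forks, and $K_i$ is a p-morphic image of $K_j$ when $i \leq j$. So, $\V$ is either axiomatized by $\mathsf{bd}_2$ or generated by a finite algebra. In both cases it is finitely axiomatizable. By Proposition \ref{Prop : exact} and duality, it suffices to decide whether a $\V$-poset $X$ is a p-morphic image of some $\Un_\V(n)$. We show that this happens if and only if $X \ne \varnothing$ and every nonempty $Y \subseteq \max X$ such that $K_{\lvert Y \rvert}$ is a $\V$-poset has the form $\mu(y)$ for some $y \in X$. This condition is decidable.

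Suppose that $f \colon \Un_\V(n) \to X$ is a surjective p-morphism. Then $X \ne \varnothing$. Given $Y$ as above, send the maximal points of $K_{\lvert Y \rvert}$ to maximal preimages of the members of $Y$, and extend this map by Proposition \ref{Prop : Un}(\ref{Un : 2}). The image $y$ of the root in $X$ satisfies $\mu(y) = Y$.

Conversely, assume the condition and view $X$ as an upset of some $\Un_\V(n)$. Let $f$ be the identity on $X$ and send the maximal points outside $X$ to a fixed member of $\max X$. If $x \notin X$ has depth two, then $Y \coloneqq f[\mu(x)]$ has at most $\lvert \mu(x) \rvert$ elements, so $K_{\lvert Y \rvert}$ is a $\V$-poset. Let $f(x)$ be a point $y$ with $\mu(y) = Y$. Then $f[\up x] = \{ y \} \cup Y = \up y$, and $f$ is a p-morphism onto $X$.
\end{proof}

\begin{Remark}
A rule is admissible in an intermediate logic if and only if its G\"odel translation is admissible in the greatest modal companion of the logic \cite[Sec.~3.2]{Ryb97}. Passing to this companion preserves finite axiomatizability, the finite model property, and depth (see, e.g., \cite{CZ97}). Hence Theorems \ref{Thm : KP} and \ref{Thm : W} also provide finitely axiomatizable and decidable normal extensions of $\mathsf{Grz}$, one of them of depth three, whose admissible rules are undecidable.
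\qed
\end{Remark}

We close with three questions that our methods leave unanswered.

\benroman
\item Is admissibility undecidable in every logic between the Kreisel--Putnam logic and $\ML$? The proof of Theorem \ref{Thm : reduction KP} needs the subposet $X'$ to validate the logic, and this may fail in the presence of further axioms such as $\mathsf{J}(S)$.
\item Is admissibility in $\KP$ undecidable for rules in a fixed finite number of variables? For $\W$ this is excluded by local finiteness.
\item Is there a finitely axiomatizable and decidable intermediate logic of finite width whose admissible rules are undecidable? Both of our reductions use rooted posets with arbitrarily large antichains.
\eroman

\appendix

\section*{Appendix}

We give the usual encoding of computations by tilings, adapted to our definition.

\begin{proof}[Proof of Proposition \ref{Prop : tiling}]
Consider a deterministic Turing machine with a two-way infinite tape, started on cell $0$ of the empty tape. We may assume that it makes at least two steps and that, if it halts, it does so on cell $0$ of an empty tape, in a unique halting state. We regard a halting configuration as repeating forever. It suffices to compute a tiling system that has a tiling if and only if the machine halts.

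Let $a(i, j)$ record the symbol in cell $i$ at time $j$, together with the state if the head is there. These values range over a finite set $\Gamma$, and we can compute a map $\delta \colon \Gamma^3 \to \Gamma$ such that $a(i, j+1) = \delta(a(i-1, j), a(i, j), a(i+1, j))$. Let $\square \in \Gamma$ stand for an empty cell without the head, and let $\mathsf{s}$ and $\mathsf{h}$ stand for an empty cell scanned in the initial and in the halting state. Put $b(i, j) \coloneqq a(i - j - 1, j)$. Then $b(i, j) = \square$ for $i \leq 0$, and
\[
b(i, j+1) = \delta(b(i-2, j), b(i-1, j), b(i, j)).
\]

Let $D$ be the set of tuples $\langle x, y, z, \xi, \eta \rangle \in \Gamma^3 \times \{ 0, 1, 2 \} \times \{ 0, 1 \}$ such that
\benroman
\item if $\xi = 0$, then $x = y = z = \square$;
\item if $\eta = 0$, then $z = \mathsf{s}$ when $\xi = 1$, and $z = \square$ otherwise.
\eroman
For $d = \langle x, y, z, \xi, \eta \rangle$ and $d' = \langle x', y', z', \xi', \eta' \rangle$ in $D$, let
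\begin{align*}
\langle d, d' \rangle \in H_1 &\iff x' = y, \ y' = z, \ \xi' = \min(\xi + 1, 2), \text{ and } \eta' = \eta;\\
\langle d, d' \rangle \in H_2 &\iff z' = \delta(x, y, z), \ \xi' = \xi, \text{ and } \eta' = 1.
\end{align*}
Lastly, put $d_0 \coloneqq \langle \square, \square, \square, 0, 0 \rangle$ and $d_1 \coloneqq \langle \square, \square, \mathsf{h}, 2, 1 \rangle$. On every rectangle $\{ 0, \dots, k \} \times \{ 0, \dots, l \}$, the map
\[
\tau(i, j) \coloneqq \langle b(i-2, j), b(i-1, j), b(i, j), \min(i, 2), \min(j, 1) \rangle
\]
takes values in $D$, respects $H_1$ and $H_2$, and satisfies $\tau(0,0) = d_0$. By induction on the rows, it is the only map with these properties. If the machine halts at time $t \geq 2$, then $\tau(t + 1, t) = d_1$. If it does not halt, then $\mathsf{h}$ never occurs, and $\tau$ never takes the value $d_1$. Hence a tiling exists if and only if the machine halts.
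\end{proof}

\end{document}
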